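\documentclass[11pt]{amsart}
\usepackage[top=90pt,bottom=90pt,left=90pt,right=90pt]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\row}{row}

\begin{document}

\title[Invariant Hilbert Schemes of Permutation Modules]
{Invariant Hilbert Schemes of Permutation Modules are Affine Spaces}
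\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant Hilbert scheme $\Hilb^{S_n}_{M^\lambda}(\CC^n)$ parametrizes the $S_n$-stable ideals of $\CC[x_1,\ldots,x_n]$ whose quotient is the permutation module $M^\lambda$. We give a short proof that it is isomorphic to $\CC^m$, where $m$ is the number of parts of $\lambda$, and that its Hilbert--Chow morphism is a multiplication map of monic polynomials. This answers a question of Debus and Kretschmer. It also implies their main theorem on this scheme, except for the assertion that the Hilbert--Chow fibers are singletons. That assertion is false already for $\lambda=(2,1,1)$. We describe all fibers and determine the partitions for which it holds.
\end{abstract}

\maketitle

\section{Introduction}

An ideal of $P=\CC[x_1,\ldots,x_n]$ is called \emph{symmetric} if the natural action of $S_n$ preserves it. The basic zero-dimensional examples are the vanishing ideals of $S_n$-orbits and their homogeneous degenerations, the \emph{Tanisaki ideals} \cite{Tan82,GP92,BG92}; multiparameter deformations of the latter are studied in \cite{FM24}. If the coordinates of a point occur with multiplicities $\lambda=(\lambda_1,\ldots,\lambda_m)$, then the functions on its orbit form the permutation module $M^\lambda$. We write $O(\lambda)\subseteq\CC^n$ for the set of such points.

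Debus and Kretschmer \cite{DK24} investigated the scheme $\HH_{M^\lambda}\coloneqq\Hilb^{S_n}_{M^\lambda}(\CC^n)$ of all symmetric ideals with quotient $M^\lambda$, an invariant Hilbert scheme in the sense of \cite{AB05,Bri13}, together with its Hilbert--Chow morphism
\[
\gamma\colon \HH_{M^\lambda}\longrightarrow \CC^n/S_n .
\]
Their central result \cite[Theorem~3.4]{DK24} consists of four assertions:
\begin{enumerate}
\item[(i)] $\HH_{M^\lambda}$ is connected of dimension $m$;
\item[(ii)] $\gamma$ is finite;
\item[(iii)] the image of $\gamma$ contains $\overline{O(\lambda)}/S_n$ and lies in $\bigcup_{\mu\trianglerighteq\lambda}O(\mu)/S_n$;
\item[(iv)] every point of $\overline{O(\lambda)}/S_n$ has exactly one preimage.
\end{enumerate}
They ask whether $\HH_{M^\lambda}\cong\CC^m$ \cite[Question~3.6]{DK24} and confirm this for $m\in\{1,2,n\}$.

The purpose of this article is to show that it is easier to construct such an isomorphism directly, for every $\lambda$ (Theorem~\ref{thm:main}). Assertions (i)--(iii) follow at once, in a sharper form. Assertion (iv) is false as stated, see Example~\ref{ex:counter}. We prove that it holds exactly when no two different submultisets of the parts of $\lambda$ have the same sum, and we describe the fibers in general (Corollary~\ref{cor:DK}). The classification in colength at most $2n$, which forms a separate part of \cite{DK24}, is not considered here.

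The idea is the following. Fix a tableau of shape $\lambda$. For $I\in\HH_{M^\lambda}$, the elements of $P/I$ which are alternating in each column form a line, spanned by the Specht polynomial. Polynomials which are symmetric in each column act on this line by scalars. These scalars determine $I$, and they provide the coordinates on $\HH_{M^\lambda}$. The proof rests on three elementary lemmas, and the only input from the theory of invariant Hilbert schemes is the existence of $\HH_{M^\lambda}$ and the properness of $\gamma$. Unlike \cite{DK24}, we need no higher Specht polynomials, no apolarity, no torus action and no local analysis along the support. Nor do we quote the theorem of Bergeron and Garsia on the colength of the Tanisaki ideal.

Several ingredients have predecessors. Divisibility by Specht polynomials is already the key tool of \cite[Section~3.2]{DK24}. Lemma~\ref{lem:colength} extends the lower bound of Bergeron and Garsia \cite{BG92} to inhomogeneous ideals and to families. Its proof adapts the known leading monomial argument (see also \cite{RYZ20}), and the monomials in it are those of Garsia and Procesi \cite{GP92}. The closest analogue of Theorem~\ref{thm:main} is due to Jansou and Ressayre \cite{JR09}, who proved that the invariant deformations of an adjoint orbit closure in $\mathfrak{sl}(n)$ are parametrized by an affine space. Their coordinates, the successive quotients of the invariant factors of a matrix, have the same form as ours. Their proof is different: it uses the normality and the equations of nilpotent orbit closures.

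Section~\ref{sec:prelim} collects what we need about alternating vectors and about $\HH_{M^\lambda}$. In Section~\ref{sec:main} we state the theorem, derive its consequences and then prove it. Section~\ref{sec:conclusion} closes with a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Specht polynomials and alternating vectors}
Throughout, $\lambda$ is a partition of $n$ with $m$ non-zero parts, $\lambda'$ is its transpose, and $l\coloneqq\lambda_1$. The number of parts equal to $j$ is $m_j\coloneqq\lambda'_j-\lambda'_{j+1}$. The symbol $\trianglerighteq$ denotes the dominance order. A \emph{word} is a map $[n]\to[m]$ in which each letter $i\in[m]$ occurs exactly $\lambda_i$ times. The words form a basis of $M^\lambda$, so
\[
\dim M^\lambda=\binom{n}{\lambda}\coloneqq\frac{n!}{\lambda_1!\cdots\lambda_m!}.
\]
The letter $R$ always stands for a finitely generated $\CC$-algebra, and $P_R\coloneqq R\otimes_\CC P$.

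Let $D=(D_1,\ldots,D_l)$ be a decomposition of $[n]$ into disjoint, possibly empty blocks, and let $S_D\subseteq S_n$ be the subgroup preserving each block. Put
\[
\Alt_D\coloneqq\sum_{\sigma\in S_D}\sgn(\sigma)\,\sigma,
\qquad
\Delta_D\coloneqq\prod_{j=1}^l\ \prod_{\substack{a,b\in D_j\\ a<b}}(x_b-x_a).
\]
On any $S_n$-module $V$, the operator $\Alt_D/|S_D|$ is a projector. Its image $\Alt_D(V)$ consists of the vectors on which $S_D$ acts by the sign. A polynomial in $\Alt_D(P)$ is divisible by every linear factor of $\Delta_D$, hence by $\Delta_D$, and the quotient is $S_D$-invariant. Tensoring with $R$ gives
\begin{equation}\label{eq:alt}
\Alt_D(P_R)=P_R^{S_D}\cdot\Delta_D .
\end{equation}

A \emph{tableau} $T$ of shape $\lambda$ is a bijective filling of the diagram of $\lambda$ with $[n]$. It is \emph{standard} if its rows and columns increase. We write $\row_T(k)$ for the number of the row containing $k$. We apply the notation above to the decomposition $(T_1,\ldots,T_l)$ of $[n]$ into the columns of $T$. Thus $|T_j|=\lambda'_j$, and $\Delta_T$ is the \emph{Specht polynomial} of $T$ up to sign. The Specht polynomials of shape $\lambda$ are $S_n$-translates of one another, again up to sign.

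The following classical fact is all we need to know about $M^\lambda$; compare \cite[Section~7.2]{Ful97}.

\begin{lemma}\label{lem:line}
Let $D$ be a decomposition of $[n]$ as above.
\begin{enumerate}
\item[(a)] If $|D_1|+\cdots+|D_j|>\lambda'_1+\cdots+\lambda'_j$ for some $j$, then $\Alt_D(M^\lambda)=0$.
\item[(b)] If $|D_j|=\lambda'_j$ for all $j$, then $\dim\Alt_D(M^\lambda)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a word \emph{admissible} if no letter is repeated within a block. All other words are killed by $\Alt_D$, and $S_D$ acts freely on the admissible ones. So $\dim\Alt_D(M^\lambda)$ is the number of $S_D$-orbits of admissible words. In such a word, the letter $i$ occurs at most $\min(\lambda_i,j)$ times in the first $j$ blocks, whence
\[
|D_1|+\cdots+|D_j|\leq\sum_{i=1}^m\min(\lambda_i,j)=\lambda'_1+\cdots+\lambda'_j .
\]
This proves (a). In case (b) equality holds for every $j$, so the letter $i$ occurs precisely in the first $\lambda_i$ blocks. The admissible words are therefore those which carry the letters $1,\ldots,\lambda'_j$ on $D_j$ for each $j$, and these form one orbit.
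\end{proof}

\subsection{Invariant Hilbert schemes}
We identify $\CC^n/S_n$ with the space of monic polynomials of degree $n$ in a variable $t$, by sending the orbit of $q$ to $\prod_k(t-q_k)$. The general theory specializes as follows.

\begin{proposition}[{\cite{AB05}, \cite[Section~3.1 and Proposition~3.12]{Bri13}}]\label{prop:general}
There is a quasi-projective $\CC$-scheme $\HH_{M^\lambda}$ whose $R$-points are, functorially in $R$, the symmetric ideals $I\subseteq P_R$ such that the $R[S_n]$-module $P_R/I$ is isomorphic to $R\otimes_\CC M^\lambda$ locally on $\Spec R$. The Hilbert--Chow morphism $\gamma\colon\HH_{M^\lambda}\to\CC^n/S_n$, which sends $I$ to the class of $\prod_{k=1}^n(t-x_k)$ in $(P_R/I)^{S_n}[t]=R[t]$, is proper.
\end{proposition}

\section{Permutation Modules and Monic Polynomials}\label{sec:main}

\subsection{The isomorphism and its consequences}
Let $X_\lambda$ be the space of tuples $(g_1,\ldots,g_l)$ of monic polynomials in $t$ with $\deg g_j=m_j$. The coefficients identify $X_\lambda$ with $\CC^m$.

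\begin{theorem}\label{thm:main}
There is an isomorphism of schemes $\delta\colon\HH_{M^\lambda}\to X_\lambda\cong\CC^m$ such that $\gamma=\pi\circ\delta$, where
\[
\pi\colon X_\lambda\longrightarrow\CC^n/S_n,\qquad (g_1,\ldots,g_l)\longmapsto g_1\,g_2^2\cdots g_l^{\,l}.
\]
\end{theorem}

The next two subsections contain the proof. We first deduce assertions (i)--(iii) of the introduction and the correct form of (iv).

\begin{corollary}\label{cor:DK}
Let $\lambda\vdash n$ have $m$ non-zero parts.
\begin{enumerate}
\item[(a)] $\HH_{M^\lambda}$ is smooth and irreducible, in particular connected, of dimension $m$.
\item[(b)] $\gamma$ is finite, and $\operatorname{im}(\gamma)=\overline{O(\lambda)}/S_n\subseteq\bigcup_{\mu\trianglerighteq\lambda}O(\mu)/S_n$.
\item[(c)] Let $q\in\CC^n$ have the distinct coordinates $b_1,\ldots,b_s$ with multiplicities $n_1,\ldots,n_s$. The points of the fiber of $\gamma$ over $S_n\cdot q$ correspond bijectively to the tuples of partitions $(\nu^1,\ldots,\nu^s)$ with $\nu^k\vdash n_k$ whose parts together form the multiset of parts of $\lambda$.
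\item[(d)] All fibers of $\gamma$ over $\overline{O(\lambda)}/S_n$ are singletons if and only if no two different submultisets of the parts of $\lambda$ have the same sum.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate. As a proper morphism of affine schemes, $\gamma$ is finite. Its image consists of the polynomials $\prod_i(t-a_i)^{\lambda_i}$ with $a\in\CC^m$. This set is closed, and $O(\lambda)/S_n$ is the dense subset where the $a_i$ are distinct. The root multiplicities $\mu$ of any such polynomial arise by merging parts of $\lambda$. The $k$ largest parts of $\lambda$ end up in at most $k$ parts of $\mu$, so $\mu\trianglerighteq\lambda$. This proves (b).

A tuple $(g_1,\ldots,g_l)$ with $\prod_j g_j^{\,j}=\prod_k(t-b_k)^{n_k}$ is given by the multiplicities $e_{jk}$ of $b_k$ as a root of $g_j$. They are subject only to $\sum_j je_{jk}=n_k$ and $\sum_k e_{jk}=m_j$. Letting $\nu^k$ have $e_{jk}$ parts equal to $j$, we obtain (c).

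If submultisets are determined by their sums, then each $\nu^k$ is determined by $n_k$, so the non-empty fibers are singletons. Conversely, let $\alpha\neq\beta$ be submultisets with the same sum. After cancelling common parts, they are non-empty and no integer occurs in both. Hence $\lambda$ is the union of $\alpha$, $\beta$ and a remainder $\tau$. Then $(\alpha,\beta,\tau)$ and $(\beta,\alpha,\tau)$, with $\tau$ omitted if it is empty, are two points of one fiber.
\end{proof}

By (c), the fibers over $O(\lambda)/S_n$ and over the origin are always singletons. The failure of (iv) at other points can be checked without Theorem~\ref{thm:main}.

\begin{example}\label{ex:counter}
Let $\lambda=(2,1,1)$ and $q=(0,0,1,1)\in\overline{O(\lambda)}$. The ideals
\[
Q=\bigl(x_1,\ x_2,\ x_3+x_4-2,\ (x_3-1)^2\bigr),\qquad
Q'=\bigl(x_1+x_2,\ x_1^2,\ x_3-1,\ x_4-1\bigr)
\]
are supported at $q$ and stable under its stabilizer $K=\langle(1\,2),(3\,4)\rangle$. As $K$-modules, $P/Q\cong\Ind_{\langle(1\,2)\rangle}^K\mathbf{1}$ and $P/Q'\cong\Ind_{\langle(3\,4)\rangle}^K\mathbf{1}$. Let $I$ and $I'$ be the intersections of the six $S_4$-translates of $Q$ and of $Q'$, respectively. The Chinese remainder theorem gives $P/I\cong\Ind_K^{S_4}(P/Q)\cong M^{(2,1,1)}$, and likewise for $I'$. Both ideals lie over $S_4\cdot q$, and they differ because their primary components at $q$ do.

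This reflects the two ways of distributing the parts $2,1,1$ among the values $0$ and $1$. The proof of (iv) in \cite[Proposition~3.12]{DK24} fixes one distribution at the outset, but the distribution depends on the ideal.
\end{example}

\subsection{A colength bound}
A symmetric ideal which misses a Specht polynomial of shape $\lambda$ has colength at least $\dim M^\lambda$. We prove this with coefficients in $R$, since we will apply it to the dual numbers as well as to $\CC$.

\begin{lemma}\label{lem:colength}
Let $T$ be a tableau of shape $\lambda$, and let $J\subseteq P_R$ be a symmetric ideal such that $r\Delta_T\notin J$ for all non-zero $r\in R$. Then $P_R/J$ contains a free $R$-module of rank $\binom{n}{\lambda}$.
\end{lemma}

\begin{proof}
For a standard tableau $U$ of shape $\lambda$ put $x^U\coloneqq\prod_k x_k^{\row_U(k)-1}$. Let $B_\lambda$ be the set of monomials which divide some $x^U$.

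We first show $|B_\lambda|\geq\binom{n}{\lambda}$ by induction on $n$, the case $n=1$ being clear. For $i\in[m]$, let $\lambda^{(i)}\vdash n-1$ arise from $\lambda$ by lowering $\lambda_i$ by one and reordering. Its diagram is that of $\lambda$ without the last box of the lowest row of length $\lambda_i$. This box lies in row $i$ or below, and writing $n$ into it extends any standard tableau of shape $\lambda^{(i)}$ to one of shape $\lambda$. So $B_\lambda$ contains the $m$ disjoint sets $x_n^{i-1}B_{\lambda^{(i)}}$, and
\[
|B_\lambda|\geq\sum_{i=1}^m\binom{n-1}{\lambda^{(i)}}=\sum_{i=1}^m\frac{\lambda_i}{n}\binom{n}{\lambda}=\binom{n}{\lambda}.
\]

Now order the monomials by degree, and then lexicographically with $x_1>\cdots>x_n$. For standard $U$, the Vandermonde determinant gives $\Alt_U(x^U)=\Delta_U$, and $\Alt_U$ kills every smaller monomial. Indeed, a monomial which is not killed has distinct exponents within each column of $U$. The smallest such monomial has the exponents $0,1,2,\ldots$ in each column, in increasing order of the indices, so it is $x^U$.

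Suppose that $J$ contains a non-zero $R$-linear combination of $B_\lambda$. Multiplying it by a monomial, we obtain $f\in J$ with leading term $r x^U$ for some standard $U$ and some $r\neq0$. Then $r\Delta_U=\Alt_U(f)\in J$. By symmetry $r\Delta_T\in J$, a contradiction. Hence $B_\lambda$ is $R$-linearly independent in $P_R/J$.
\end{proof}

\subsection{Column polynomials}
Fix a tableau $T$ of shape $\lambda$ and write $G\coloneqq S_T$ for its column stabilizer. The $R$-algebra $P_R^G$ is generated by the coefficients of the polynomials
\[
F_j(t)\coloneqq\prod_{k\in T_j}(t-x_k),\qquad j=1,\ldots,l.
\]

Let $I\in\HH_{M^\lambda}(R)$. By Lemma~\ref{lem:line}(b), the $R$-module $L\coloneqq\Alt_T(P_R/I)$ is locally free of rank one. Multiplication by $G$-invariants preserves $L$ and therefore defines an $R$-algebra homomorphism
\[
\chi_I\colon P_R^G\longrightarrow\End_R(L)=R .
\]
By \eqref{eq:alt}, the class of $\Delta_T$ generates $L$ over $P_R^G$. So for $h\in P_R^G$ we have
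\begin{equation}\label{eq:chi}
h\Delta_T\in I\iff\chi_I(h)=0 .
\end{equation}
Applying $\chi_I$ to the coefficients of $F_j$ gives a monic polynomial $f_j\in R[t]$ of degree $\lambda'_j$. We call $f_1,\ldots,f_l$ the \emph{column polynomials} of $I$. The next lemma comes from an identity in the spirit of the Garnir relations.

\begin{lemma}\label{lem:divides}
For $1\leq j<l$, the polynomial $f_{j+1}$ divides $f_j$ in $R[t]$.
\end{lemma}

\begin{proof}
Let $E\in P^G[t]$ be the remainder of $F_j$ on division by the monic polynomial $F_{j+1}$. It suffices to show that $\chi_I$ kills the coefficients of $E$. We have $\deg_t E<|T_{j+1}|$ and $E(x_k)=F_j(x_k)$ for all $k\in T_{j+1}$. Lagrange interpolation therefore gives
\[
\Delta_T\,E(t)=\sum_{k\in T_{j+1}}\Delta_k\cdot\frac{F_{j+1}(t)}{t-x_k},
\qquad\text{where}\quad
\Delta_k\coloneqq\Delta_T\cdot\frac{\prod_{a\in T_j}(x_k-x_a)}{\prod_{b\in T_{j+1}\setminus\{k\}}(x_k-x_b)} .
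\]
Here $\Delta_k=\pm\Delta_D$ for the decomposition $D$ obtained from the columns of $T$ by moving $k$ from $T_{j+1}$ to $T_j$. By Lemma~\ref{lem:line}(a) we have $\Alt_D(P_R/I)=0$, so $\Delta_k\in I$. Thus all coefficients of $\Delta_T E(t)$ lie in $I$, and \eqref{eq:chi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $f_{l+1}\coloneqq1$. By Lemma~\ref{lem:divides}, $g_j\coloneqq f_j/f_{j+1}$ is a monic polynomial of degree $m_j$. The assignment $I\mapsto(g_1,\ldots,g_l)$ commutes with base change in $R$, so it defines a morphism $\delta\colon\HH_{M^\lambda}\to X_\lambda$. The coefficients of $\prod_k(t-x_k)=F_1\cdots F_l$ act on $P_R/I$, and hence on $L$, as the coefficients of $\gamma(I)$. Since $f_j=g_jg_{j+1}\cdots g_l$, we get
\[
\gamma(I)=f_1\cdots f_l=g_1\,g_2^2\cdots g_l^{\,l}.
\]
Thus $\gamma=\pi\circ\delta$. As $\gamma$ is proper and $\pi$ is separated, $\delta$ is proper.

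\smallskip
\emph{The morphism $\delta$ is a closed immersion.} Let $R=\CC$ or $R=\CC[\epsilon]/(\epsilon^2)$, and let $I,I'\in\HH_{M^\lambda}(R)$ satisfy $\delta(I)=\delta(I')$. Then $I$ and $I'$ have the same column polynomials, so $\chi_I=\chi_{I'}$. By \eqref{eq:alt} and \eqref{eq:chi}, this gives $\Alt_T(I)=\Alt_T(I')$. The symmetric ideal $J\coloneqq I+I'$ therefore satisfies $\Alt_T(J)=\Alt_T(I)$. If $r\Delta_T\in J$ with $r\in R$, it follows that $r\Delta_T\in I$, and so $r=\chi_I(r)=0$. Lemma~\ref{lem:colength} now yields
\[
\dim_\CC P_R/J\ \geq\ \binom{n}{\lambda}\dim_\CC R\ =\ \dim_\CC P_R/I\ =\ \dim_\CC P_R/I' .
\]
Since $J$ contains $I$ and $I'$, we conclude that $I=J=I'$. So $\delta$ is injective on closed points and on tangent vectors. Being proper, it is then finite, and its non-empty closed fibers are reduced points. By Nakayama's lemma, $\delta$ is a closed immersion.

\smallskip
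\emph{The image of $\delta$ is dense.} Let $a_1,\ldots,a_m\in\CC$ be distinct, define $q\in\CC^n$ by $q_k\coloneqq a_{\row_T(k)}$, and let $I$ be the vanishing ideal of $S_n\cdot q$. This orbit is in equivariant bijection with the set of words, so $P/I\cong M^\lambda$. For $h\in P^G$, the polynomial $(h-\chi_I(h))\Delta_T$ lies in $I$ by \eqref{eq:chi}. Since $\Delta_T(q)\neq0$, we get $\chi_I(h)=h(q)$. Hence
\[
f_j=\prod_{i:\,\lambda_i\geq j}(t-a_i)
\qquad\text{and}\qquad
g_j=\prod_{i:\,\lambda_i=j}(t-a_i).
\]
So the image of $\delta$ contains the dense set of tuples for which $g_1\cdots g_l$ has no multiple root.

\smallskip
A closed immersion with dense image in a reduced scheme is an isomorphism.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

In \cite{DK24}, assertion (iv) is used to show that $\HH_{M^\lambda}$ is irreducible for hook partitions, and that its smoothable component has normalization $\CC^m$ with bijective normalization map. Both conclusions remain true by Theorem~\ref{thm:main}, although (iv) fails for the hook $(2,1,1)$.

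The space $X_\lambda=\CC^m/(S_{m_1}\times\cdots\times S_{m_l})$ is the quotient of the fixed space of a Young subgroup by its normalizer. In this form the statement of Theorem~\ref{thm:main} makes sense for other groups.

\begin{question}
Let $W$ be a finite reflection group acting on a complex vector space $V$. For which parabolic subgroups $W'\subseteq W$ is $\Hilb^W_{\CC[W/W']}(V)$ isomorphic to $V^{W'}/N_W(W')$?
\end{question}

\end{document}
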